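\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Dom}{Dom}

\title{The Equivalence Problem for the Quantum BRST\\ and Dirac Constraint Methods}
\author{Claude}
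\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines when the quantum BRST constraint method can reproduce the quantum Dirac method (the $T$-procedure of Grundling and Hurst), in the $C^*$-algebraic framework of Costello.

For every separable field algebra and every set of constraints, commuting or not, a Krein selfadjoint BRST charge is constructed in the tensor product of the field algebra with the CAR ghost algebra. Its states, physical space and reduced operator cohomology are exactly those given by the $T$-procedure, with no further selection condition. For arbitrary field algebras, a necessary and sufficient condition for such a charge is found. Finitely many ghosts suffice precisely when the physical projection lies in the field algebra and vanishes in $K_0$. There is a system with one constraint for which no ghost algebra suffices.

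If the superderivation may be unbounded, and two auxiliary bosonic variables are added, then equivalence can be achieved for every system, covariantly under all its symmetries.
\end{abstract}

\section{Introduction}

This paper answers the question of which quantum systems with constraints have a BRST description equivalent to their Dirac description. The Dirac description is the $T$-procedure \cite{GH,Gr}. It assigns to a unital $C^*$-algebra $\cA_0$ and a set of constraints $\cC\subset\cA_0$ a set of physical states and a $C^*$-algebra $\cP$ of physical observables. A BRST description tensors $\cA_0$ with a ghost algebra and takes the cohomology of a Krein selfadjoint charge $Q$ with $Q^2=0$. By equivalence we mean that the whole cohomology, with its own inner product and with no restriction on ghost number, gives back the Dirac vectors and the algebra $\cP$.

We first review the earlier work. The operator form of BRST goes back to Kugo and Ojima \cite{KO}, and its Hamiltonian form is described in \cite{HT}. The Krein space structure was analysed by Horuzhy and Voronin \cite{HV}. Batalin and Marnelius \cite{BM} related BRST on inner product spaces to Dirac quantization at a formal level. Rigorous comparisons exist in geometric quantization \cite{Fu} and in deformation quantization \cite{BHW,EKW}. These assume finitely many regular constraints and select ghost number zero. Sevostyanov \cite{Se} treats arbitrary first class constraints by homological algebra, without inner products, and the reduced algebra again appears in degree zero.

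The closest work is Costello's thesis \cite{Co}, whose framework we use. He shows that the usual Hamiltonian charge for finitely many constraints that close leaves the ghosts in the physical space, so that it is not equivalent to the $T$-procedure. For free electromagnetism he obtains one $C^*$-model which is Poincar\'e covariant but keeps the ghosts, and another which gives $\cP$ but has no natural action of the boosts. He asks \cite[\S\S6.3--6.4]{Co} when equivalence holds, and whether there is a BRST algorithm for noncommuting or infinite constraint sets which needs no extra selection conditions and respects equivalence of constraints.

For finitely many commuting constraints such an algorithm is proposed in \cite[\S4.4]{Co}. Its physical space is computed on finite particle vectors, and the result does not survive closure of the charge. The constraints enter that charge only as shifts of bosonic annihilators. So every joint eigenvector of the constraints, whatever its eigenvalues, gives a vector in $\Ker\overline Q\cap\Ker Q^*$ when tensored with a suitable coherent vector. We therefore use a different construction.

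The contents are as follows. Section \ref{s:heur} describes the idea. Section \ref{s:gen} defines a \emph{Dirac charge}: a charge which belongs to the ghost extended algebra and selects the Dirac vectors and $\cP$.

Section \ref{s:bdd} contains the main result, Theorem \ref{t:main}. Every system with separable $\cA_0$ has a Dirac charge over the CAR algebra, and for this charge
\[
\Ker\delta/\overline{\Ran\delta}\cong\cP .
\]
Nothing is assumed about the number of constraints or their commutation relations. For general $\cA_0$ the theorem gives a necessary and sufficient condition. Theorem \ref{t:finite} characterizes the systems for which finitely many ghosts suffice, and Theorem \ref{t:calkin} gives a system with no Dirac charge over any ghost algebra. These two results extend Costello's inequivalence result from one charge to all charges in the algebra.

Section \ref{s:unb} uses the unbounded superderivations of \cite[\S5.5]{Co} to obtain equivalence for every system (Theorem \ref{t:univ}). The construction depends only on the set of Dirac states. Section \ref{s:conc} collects the conclusions.

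We use the following conventions.
\begin{itemize}
\item Inner products are linear in the second argument, and $[\,\cdot\,]$ applied to a set denotes its closed linear span.
\item For $C^*$-algebras, $\otimes$ is the spatial tensor product. The algebraic tensor product is $\odot$. We often write $A$ for $A\otimes1$ and $B$ for $1\otimes B$.
\end{itemize}

\section{Heuristics}\label{s:heur}

This section is motivation only. For commuting selfadjoint constraints $G_n$, the Hamiltonian charge is $\sum G_n\eta_n$ and its Laplacian is $\Delta=\sum G_n^2$. Nothing in $\Delta$ acts on the ghosts, so the physical space is repeated once for each ghost basis vector. Our remedy is to let the later constraints require that the earlier ghosts be in their vacuum. Each ghost is then removed by its successors, and none is left, as in an Eilenberg swindle. Ghosts which constrain other ghosts are familiar in physics \cite{HT,Ch}. So is the replacement of many noncommuting constraints by one sum of squares \cite{Kl,DT}.

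The physical algebra is the harder part. A Dirac observable $A$ commutes with the constraints only weakly, and must be corrected to an element which commutes with $Q$ exactly. Formally the correction is $\Delta^{-1}Q^*\delta(A)$, but $\Delta^{-1}$ is unbounded. We build the correction from pieces on which $\Delta$ is invertible. The pieces are summable if the $G_n$ are chosen to commute with $A$ up to summable errors.

\section{General BRST Structures}\label{s:gen}

\subsection{Quantum Dirac Constraints}

Let $\cA_0$ be a unital $C^*$-algebra, acting on its universal Hilbert space $\cH$, and let $\cC\subset\cA_0$. A state $\omega$ is a \emph{Dirac state} if $\omega(C^*C)=0$ for all $C\in\cC$. We always assume that Dirac states exist. For a representation $\pi$, let $p_\pi$ be the projection onto $\bigcap_{C\in\cC}\Ker\pi(C)$. On $\cH$ we call this projection $p$, and put $P=1-p$.

We use the following standard facts (\cite{Gr}, \cite[\S7.4]{Co}, \cite[\S\S3.10--3.11]{Pe}):
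\begin{gather*}
\cN:=[\cA_0\cC]=\{A\in\cA_0\mid Ap=0\},\qquad \cD:=\cN\cap\cN^*,\\
\cO:=\{A\in\cA_0\mid [A,\cD]\subset\cD\}=\{A\in\cA_0\mid Ap=pA\},\qquad \cP:=\cO/\cD\cong p\cO .
\end{gather*}
A state is a Dirac state iff it vanishes on $\cD$. An increasing approximate unit $(u_\lambda)$ of $\cD$ converges strongly to $P$, and $\|A(1-u_\lambda)\|\to0$ for $A\in\cN$.

The state space is compact and every state is a vector state on $\cH$. This gives a form of Dini's theorem:
\begin{equation}\label{e:dini}
\text{if $0\le T_\lambda\in\cA_0$ decreases strongly to $T\in B(\cH)$, then $\|T_\lambda\|\to\|T\|$.}
\end{equation}
Indeed, the nonempty compact sets $\{\omega\mid\omega(T_\lambda)\ge\inf_\mu\|T_\mu\|\}$ decrease, so they have a common point.

\begin{definition}
A \emph{nested unit} is a sequential approximate unit $(e_n)_{n\ge1}$ of $\cD$ with $0\le e_n\le1$ and $e_ne_{n+1}=e_n$. We put $e_n=0$ for $n\le0$. An element $A$ is \emph{tridiagonal} for $(e_n)$ if $(1-e_{n+1})Ae_n=0=e_nA(1-e_{n+1})$ for all $n$.
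\end{definition}

Suppose $0\le h\in\cA_0$ has kernel $p\cH$. Let $\chi_n:[0,\infty)\to[0,1]$ be continuous, equal to $0$ on $[0,\frac1{n+1}]$ and to $1$ on $[\frac1n,\infty)$. Then $\chi_n(h)\in\cD$ increases to $P$. Applying \eqref{e:dini} to $A(1-\chi_n(h))A^*$ for $A\in\cD$ shows that $(\chi_n(h))$ is a nested unit.

\subsection{Ghost Algebra}

\begin{definition}
A \emph{ghost space} is a Hilbert space $\cH_g=\bigoplus_{k\in\mathbb Z}\cH_g^k$, graded by ghost number, together with a selfadjoint unitary $J$ such that $J\cH_g^k=\cH_g^{-k}$ and a unit vector $\Omega=J\Omega\in\cH_g^0$. Put $X^\dagger=JX^*J$, and let $\gamma$ be conjugation by the parity $(-1)^k$. A \emph{ghost algebra} is a unital $C^*$-algebra $\cB\subset B(\cH_g)$ invariant under $\dagger$ and $\gamma$. The \emph{BRST field algebra} is $\cA=\cA_0\otimes\cB$, acting on $\cH\otimes\cH_g$.
\end{definition}

The Krein inner product is $(\cdot,\cdot)=\langle\cdot,J\cdot\rangle$, and $\omega_\Omega$ is the vector state of $\Omega$.

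The basic example is the CAR algebra $\cA_g^m$, $1\le m\le\infty$, generated on Fock space by $m$ pairs of annihilators $b_n,c_n$ (cf.\ \cite[\S3.1]{Co}). Here $\Omega$ is the vacuum, $Jb_nJ=c_n$, and $b_n^*$, $c_n^*$ have ghost numbers $1$, $-1$. The ghosts $\eta_n=(b_n^*+c_n)/\sqrt2$ have ghost number one and satisfy
\[
\eta_n^\dagger=\eta_n,\qquad\{\eta_n,\eta_l\}=0,\qquad\{\eta_n,\eta_l^*\}=\delta_{nl}.
\]

\subsection{Charge and \emph{dsp}-decomposition}\label{ss:charge}

A \emph{charge} is a closed densely defined operator $Q$ on $\cH\otimes\cH_g$, of ghost number one, with $Q^\dagger=Q$ and $\Ran Q\subset\Ker Q$. Its superderivation is
\[
\delta_Q(X)=QX-\gamma(X)Q .
\]
It is defined on those $X\in\cA$ which preserve $\Dom Q$ and for which the right side extends to an element of $\cA$. This domain is a unital algebra invariant under $\gamma$, $\dagger$ and $\delta_Q$, and
\begin{equation}\label{e:axioms}
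\delta_Q^2=0,\qquad\gamma\delta_Q\gamma=-\delta_Q,\qquad\delta_Q(X)^\dagger=-\delta_Q(\gamma(X^\dagger)).
\end{equation}
The assertions about $\dagger$ follow from $Q^\dagger=Q$ and the identity $(\gamma(X^\dagger)u,Qv)=(X^\dagger Qu-\delta_Q(X)^\dagger u,v)$ for $u,v\in\Dom Q$. The others are immediate.

If $Q\in\cA$, then $\delta=\delta_Q$ is bounded and everywhere defined, and we put $\Delta=\{Q,Q^*\}$. A \emph{BRST state} is a state of $\cA$ vanishing on $\Ran\delta$.

The projections $P_d,P_s,P_p$ onto $\overline{\Ran Q}$, $\Ker Q\cap\Ker Q^*$ and $\overline{\Ran Q^*}$ are orthogonal with sum $1$, and $JP_dJ=P_p$ (\cite{HV}, \cite[\S3.2]{Co}). Any $X\in\Ker\delta_Q$ preserves $\Ker Q$ and $\Ran Q$, so
\begin{equation}\label{e:tri}
P_pXP_d=P_pXP_s=P_sXP_d=0 .
\end{equation}
For $\xi\in\cH_g$ define $\iota_\xi:\cH\to\cH\otimes\cH_g$ by $\iota_\xi\psi=\psi\otimes\xi$. Put
\[
\iota=\iota_\Omega,\qquad\Phi(X)=p\,\iota^*X\iota\,p\in p\cA_0p\quad(X\in\cA).
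\]

\begin{definition}
A \emph{Dirac charge} over $\cB$ is a charge $Q\in\cA_0\otimes\cB$ such that
\begin{itemize}
\item[(D1)] $P_s=\iota p\iota^*$;
\item[(D2)] $\Phi(\Ker\delta)$ is a dense subspace of $p\cO$.
\end{itemize}
\end{definition}

Condition (D1) identifies $\Ker Q/\overline{\Ran Q}$ with the Dirac space $p\cH\otimes\Omega$, which is positive and has ghost number zero. Under (D1), equation \eqref{e:tri} shows that $\Phi$ is a homomorphism on $\Ker\delta_Q$. It vanishes on $\Ran\delta_Q$ and satisfies $\Phi(X^\dagger)=\Phi(X)^*$. The closure of its range is the BRST physical algebra of \cite[\S5.1]{Co}, so (D2) says that this algebra is $\cP$.

\subsection{From BRST Observables to Dirac Observables}

In this subsection $Q\in\cA$ is a charge satisfying (D1). Put
\[
S=P_d-P_p,\qquad V=S\iota,\qquad\cM=[\,\iota_\xi A\mid\xi\in\cH_g,\ A\in\cA_0\,].
\]
Then $\cA\cM\subset\cM$ and $\cM^*\cM\subset\cA_0$. Since $S^2=1-P_s$, we have $V^*V=P$, so $Vp=0$.

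\begin{lemma}\label{l:module}
\begin{itemize}
\item[(i)] If $x\in\cM$ and $P_sx=0$, then $\|e^{-t\Delta}x\|\to0$ as $t\to\infty$. In norm, $P_px=\lim(1-e^{-tQ^*Q})x$ and $P_dx=\lim(1-e^{-tQQ^*})x$. In particular $Sx\in\cM$.
\item[(ii)] $V\cD\subset\cM$ and $V^*\cM\subset\cN^*$.
\end{itemize}
\end{lemma}

\begin{proof}
(i): The elements $x^*e^{-2t\Delta}x$ of $\cA_0$ decrease to $x^*P_sx=0$, so \eqref{e:dini} applies. Now use $P_p(1-e^{-t\Delta})=1-e^{-tQ^*Q}$ and $P_d(1-e^{-t\Delta})=1-e^{-tQQ^*}$.

(ii): For $D\in\cD$ we have $P_s\iota D=0$, so $VD\in\cM$ by (i). From $JSJ=-S$ and $J\iota=\iota$ we get $V^*\iota=0$. Given $x\in\cM$, let $x'=x-\iota\iota^*x\in\cM$. Then $P_sx'=0$, so $V^*x=V^*x'=\iota^*Sx'\in\cA_0$ by (i). Finally $pV^*x=0$.
\end{proof}

\begin{proposition}\label{p:psi}
For $X\in\Ker\delta$ we have
\begin{equation}\label{e:psi}
\Psi(X):=\Phi(X)+V^*XV=\iota^*X\iota-V^*X\iota+\iota^*XV .
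\end{equation}
Here $V^*X\iota\in\cN^*$ and $\iota^*XV\in\cN$. Moreover $\Psi(X)\in\cO$ and $p\Psi(X)=\Phi(X)$.
\end{proposition}

\begin{proof}
By \eqref{e:tri}, $(1-S)X(1+S)=(2P_p+P_s)X(2P_d+P_s)=P_sXP_s$. Compressing with $\iota$ gives \eqref{e:psi}. Lemma \ref{l:module}(ii), applied to $X\iota$ and $X^*\iota$, gives the two memberships, so $\Psi(X)\in\cA_0$. The first expression for $\Psi(X)$ and $Vp=0$ show that $p\Psi(X)=\Phi(X)=\Psi(X)p$.
\end{proof}

So (D1) already gives $\Phi(\Ker\delta)\subset p\cO$, and (D2) holds iff $\Psi(\Ker\delta)+\cD$ is dense in $\cO$.

\section{$C^*$-BRST for Bounded $\delta$}\label{s:bdd}

\subsection{BRST Charge and State Space}

Let $(e_n)$ be a nested unit and let $\cB=\cA_g^\infty$. The projection $E_n=\prod_{k<n}b_kb_k^*c_kc_k^*$ puts the first $n-1$ ghost pairs in their vacuum. Set $F_n=1$ for $n\le0$, and $F_n=(1-e_n)\otimes E_n$ for $n\ge1$. Define
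\begin{equation}\label{e:Q}
G_n=F_{n-1}-F_n,\qquad Q=\sum_{n\ge1}2^{-n}G_n\eta_n\ \in\ \cA_0\otimes\cA_g^\infty .
\end{equation}

\begin{proposition}\label{p:states}
\begin{itemize}
\item[(i)] $Q$ is a charge, it commutes with all $G_n$ and $F_n$, and $\Delta=\sum4^{-n}G_n^2$.
\item[(ii)] For every representation $\pi$ of $\cA_0$, the kernel of $\Delta$ in $\cH_\pi\otimes\cH_g$ is $p_\pi\cH_\pi\otimes\Omega$. In particular \textup{(D1)} holds.
\item[(iii)] The BRST states are exactly the states $\omega\otimes\omega_\Omega$ with $\omega$ a Dirac state.
\end{itemize}
\end{proposition}

\begin{proof}
(i): We have $F_nF_l=F_l$ for $l>n$. So the $G_n$ are commuting positive contractions, and
\begin{equation}\label{e:GG}
G_nG_l=0\quad\text{for }|n-l|\ge2,\qquad G_nG_{n+1}=F_n-F_n^2 .
\end{equation}
The element $F_n$ is even and involves only the ghost pairs $k<n$. Hence $G_n$ commutes with $\eta_n$, and by \eqref{e:GG} every product $G_nG_l$ commutes with $\eta_n$, $\eta_l$ and their adjoints. For $\theta_n\in\{\eta_n,\eta_n^*\}$ and $\theta'_l\in\{\eta_l,\eta_l^*\}$ this gives
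\[
(G_n\theta_n)(G_l\theta'_l)=\theta_nG_nG_l\theta'_l=G_nG_l\theta_n\theta'_l,\qquad G_l(G_n\theta_n)=(G_n\theta_n)G_l .
\]
The anticommutation relations now yield $Q^2=0$ and the formula for $\Delta$. Each $G_n$ has ghost number zero and commutes with $J$, so $Q$ has ghost number one and $Q^\dagger=Q$.

(ii): A vector is in $\Ker\Delta$ iff it is killed by all $G_n$, iff it is fixed by all $F_n$. The $F_n$ decrease to the projection onto $p_\pi\cH_\pi\otimes\Omega$.

(iii): Since $\Delta=\delta(Q^*)$, the Cauchy--Schwarz inequality shows that $\varphi$ is a BRST state iff $\varphi(\Delta)=0$. This means $\varphi(F_n)=1$ for all $n$, that is, $\varphi(e_n)=0$ and $\varphi(E_n)=1$ for all $n$. Equivalently, $\varphi$ restricts to a Dirac state on $\cA_0$ and to $\omega_\Omega$ on $\cA_g^\infty$. As $\omega_\Omega$ is pure, such a $\varphi$ is a product state.
\end{proof}

\subsection{Physical Algebra}

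\begin{proposition}\label{p:algebra}
For the charge \eqref{e:Q}:
\begin{itemize}
\item[(i)] $\Phi$ induces an isometry of $\Ker\delta/\overline{\Ran\delta}$ into $p\cO$.
\item[(ii)] If $A\in\cO$ and $\sum_n\|[e_n,A]\|<\infty$, then $pA\in\Phi(\Ker\delta)$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $H_n=G_{n-1}+G_n+G_{n+1}=F_{n-2}-F_{n+1}$. Then $0\le H_n\le1$ and $G_nH_n=G_n$. Consider a character of the commutative $C^*$-algebra generated by the $F_l$. If it is nonzero on $G_n$, it sends $H_n$ to $1$, so its value on $\Delta$ is at least $4^{-n-1}/3$. Hence the continuous function $R_n=\max(\Delta,4^{-n-2})^{-1}$ of $\Delta$ satisfies $\Delta R_nG_n=G_n$. With $\kappa_n=Q^*R_nG_n$, and using $QQ^*\le\Delta$, we get
\begin{equation}\label{e:kappa}
\delta(\kappa_n)=G_n,\qquad\|\kappa_n\|\le2^{n+2}.
\end{equation}

(i): Let $X\in\Ker\delta$. By \eqref{e:kappa}, $1-F_N=\sum_{n\le N}G_n$ lies in $\Ran\delta$, which is an ideal of $\Ker\delta$. So $X-F_NXF_N\in\Ran\delta$.

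If $B$ involves finitely many ghost pairs, then $E_NBE_N=\omega_\Omega(B)E_N$ for large $N$. By density,
\[
\big\|F_NXF_N-(1-e_N)\iota^*X\iota(1-e_N)\otimes E_N\big\|\to0 .
\]
By Proposition \ref{p:psi}, $\iota^*X\iota-\Psi(X)\in\cN+\cN^*$. Therefore
\[
\lim\|F_NXF_N\|=\lim\|(1-e_N)\Psi(X)(1-e_N)\|=\|\Psi(X)+\cD\|=\|\Phi(X)\| .
\]
So the quotient norm of $X$ is at most $\|\Phi(X)\|$. The reverse inequality holds because $\Phi$ is contractive and vanishes on $\Ran\delta$.

(ii): The numbers $t_n=\|[G_n,A]\|\le\|[e_{n-1},A]\|+\|[e_n,A]\|$ are summable. Define
\[
Z_n:=G_nA-\delta(\kappa_nAH_n)=[G_n,A](1-H_n)+\kappa_n[Q,A]H_n .
\]
For $|l-n|\ge3$ we have $\kappa_nG_l=0$ and $G_lH_n=0$, so the $l$-th term of $Q$ contributes nothing to $Z_n$. Since $A$ commutes with the ghosts, \eqref{e:kappa} gives
\[
\|Z_n\|\le t_n+2^{n+2}\sum_{|l-n|\le2}2^{-l}t_l\le17\sum_{|l-n|\le2}t_l .
\]
Thus $X=A-\sum_nZ_n$ exists in $\cA$. It is the norm limit of
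\[
X_N=A-\sum_{n\le N}Z_n=F_NA+\delta\Big(\sum_{n\le N}\kappa_nAH_n\Big).
\]
As $F_NG_n=0$ for $n<N$, we have $\|F_NQ\|\to0$. Also $\|[F_N,A]\|\to0$. Hence
\[
\delta(X_N)=F_NQA-AF_NQ-[F_N,A]Q\to0,
\]
so $X\in\Ker\delta$. Finally $\Phi(X_N)=\Phi(F_NA)=pA$ for every $N$.
\end{proof}

\subsection{Equivalence}

We now show that a hypothesis of the kind used in Proposition \ref{p:algebra}(ii) is forced, whatever the form of the charge.

\begin{proposition}\label{p:converse}
Suppose there is a Dirac charge over a separable ghost algebra $\cB$. Then there is a nested unit for which every class in $\cO/\cD$ contains a tridiagonal element.
\end{proposition}

\begin{proof}
By (D1), $h=\iota^*\Delta\iota\in\cA_0$ has kernel $p\cH$. So $u_n=\chi_n(h)$ is a nested unit. For fixed $n$ and $B\in\cB$ we claim that
\[
\sup_{A\in\cA_0,\ \|A\|\le1}\|(1-u_l)V^*(A\otimes B)Vu_n\|\to0\qquad(l\to\infty).
\]
By Lemma \ref{l:module}(ii), $Vu_n\in\cM$, so it suffices to prove this with $\iota_\xi A'$ in place of $Vu_n$. But $V^*(A\otimes B)\iota_\xi A'=(V^*\iota_{B\xi})AA'$, and $V^*\iota_{B\xi}\in\cN^*$ by the same lemma. This proves the claim.

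Let $(B_j)$ be dense in the unit ball of $\cB$. Apply the claim to $B_j$ and $B_j^*$. After passing to a subsequence of $(u_n)$, every $T=V^*(A\otimes B_j)V$ with $\|A\|\le1$ satisfies
\begin{equation}\label{e:decay}
\|(1-u_{n+1})Tu_n\|+\|u_nT(1-u_{n+1})\|\le2^{-n}\qquad(n\ge j).
\end{equation}

Put $w_n=u_n-u_{n-1}=u_n(1-u_{n-1})$ and $\tilde w_n=u_{n+1}-u_{n-2}$. For $T\in B(\cH)$ let
\[
\Lambda_N(T)=\sum_{n\le N}w_nT(1-\tilde w_n)=u_NT-\sum_{n\le N}w_nT\tilde w_n .
\]
Since $\sum w_n^2\le1$ and $\sum\tilde w_n^2\le3$, we have $\|\Lambda_N\|\le1+\sqrt3$. So the operators $T$ for which $\Lambda_N(T)$ converges in norm form a closed subspace $\mathcal T$. We have
\[
\|w_nT(1-\tilde w_n)\|\le\|u_nT(1-u_{n+1})\|+\|(1-u_{n-1})Tu_{n-2}\| ,
\]
so \eqref{e:decay} gives $V^*\cA V\subset\mathcal T$. The space $\mathcal T$ also contains $pB(\cH)$ and every $u_kB(\cH)$, because the series is then finite. In particular $\cD\subset\mathcal T$. By \eqref{e:psi} we get $\Psi(\Ker\delta)+\cD\subset\mathcal T$, and so $\cO\subset\mathcal T$ by (D2).

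Let $A\in\cO$. Then $\lim\Lambda_N(A)\in\cD$, and
\[
A':=A-\lim\Lambda_N(A)=pA+\sum_lw_lA\tilde w_l ,
\]
where the sum converges strongly. Now $\tilde w_lu_n=0$ for $l>n+2$, while $(1-u_{n+3})w_l=0$ for $l\le n+2$. Likewise $u_nw_l=0$ for $l>n+1$, while $\tilde w_l(1-u_{n+3})=0$ for $l\le n+1$. So $A'$ is tridiagonal for $(u_{3n})$.
\end{proof}

Collecting these results gives the main theorem.

\begin{theorem}\label{t:main}
For a quantum system with constraints $(\cA_0,\cC)$ the following are equivalent.
\begin{itemize}
\item[(i)] There is a Dirac charge over $\cA_g^\infty$.
\item[(ii)] There is a Dirac charge over some separable ghost algebra.
\item[(iii)] For some nested unit, every class in $\cP$ contains a tridiagonal element.
\item[(iv)] For some nested unit $(e_n)$, the classes of those $A\in\cO$ with $\sum\|[e_n,A]\|<\infty$ are dense in $\cP$.
\end{itemize}
These conditions hold for every $\cC$ if $\cA_0$ is separable. They also hold if $\cC$ is countable and $\cP$ is separable.

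Given \textup{(iv)}, the charge \eqref{e:Q} has physical space $p_\pi\cH_\pi\otimes\Omega$ in every representation $\pi$. Its BRST states are exactly the Dirac states tensored with the ghost vacuum, and $\Phi$ induces an isometric algebra isomorphism
\[
\Ker\delta/\overline{\Ran\delta}\ \cong\ \cP
\]
which takes $\dagger$ to $*$.
\end{theorem}

\begin{proof}
Assume (iv). By Proposition \ref{p:algebra}, $\Phi(\Ker\delta)$ is both closed and dense in $p\cO$. With Proposition \ref{p:states} this proves (i) and the last paragraph of the theorem. Clearly (i) implies (ii), and Proposition \ref{p:converse} shows that (ii) implies (iii).

Assume (iii) for a nested unit $(v_n)$. Let $A$ be tridiagonal and put $K_n=[v_n,A]$. Then $v_lK_n=K_n=K_nv_l$ for $l>n$, and $v_lK_n=0=K_nv_l$ for $l<n$. So $K_n^*K_l=0=K_nK_l^*$ for $|n-l|\ge2$. A finite sum of $K_n$ over distinct indices of one parity therefore has norm at most $2\|A\|$. The averages
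\[
e_k=2^{-k}\sum_{2^k\le n<2^{k+1}}v_n
\]
form a nested unit with $\|[e_k,A]\|\le2^{2-k}\|A\|$. This gives (iv).

Suppose finally that $\cC=\{C_1,C_2,\dots\}$, with $\|C_j\|\le1$ after rescaling, and that the classes of $A_1,A_2,\ldots\in\cO$ are dense in $\cP$. Then $h=\sum2^{-j}C_j^*C_j$ has kernel $p\cH$. We use the theorem on quasicentral approximate units (\cite{Ar}, \cite[3.12.14]{Pe}): given finitely many elements of a $C^*$-algebra, any approximate unit of a closed ideal has a finite convex combination which commutes with them up to a prescribed error. Applied to tails of $(\chi_n(h))$, it gives convex combinations $e_k$, over successive disjoint blocks of indices, with $\|[e_k,A_j]\|\le2^{-k}$ for $j\le k$. These form a nested unit satisfying (iv). If $\cA_0$ is separable, then so is $\cP$, and $\cC$ may be replaced by a countable dense subset.
\end{proof}

\begin{remark}
\begin{itemize}
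\item[(i)] Uncountably many Fock ghosts give nothing more. A charge in $\cA$ involves only countably many of them. An unused creator $b^*$ then gives vectors $\psi\otimes b^*\Omega\in\Ker\Delta$ for $\psi\in p\cH$, contrary to (D1).
\item[(ii)] The closure of $\Ran\delta$ is unavoidable unless $p\in\cA_0$. Suppose $Q\in\cA$ satisfies (D1) and $\Ran\delta$ is closed. Then $\Delta^{1/4}=\delta(Y)$ for some $Y$. Evaluating in a state concentrated at a spectral value $t$ of $\Delta$ gives $t^{1/4}\le2\|Y\|t^{1/2}$. So $0$ is isolated in the spectrum, $P_s\in\cA$, and $p=\iota^*P_s\iota\in\cA_0$.
\end{itemize}
\end{remark}

\subsection{Finite Dimensional Ghost Algebras}

\begin{theorem}\label{t:finite}
The following are equivalent.
\begin{itemize}
\item[(i)] For some $1\le m<\infty$, a charge in $\cA_0\otimes\cA_g^m$ satisfies \textup{(D1)}.
\item[(ii)] For some $1\le m<\infty$, there is a Dirac charge over $\cA_g^m$.
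\item[(iii)] $p\in\cA_0$, and the class of $p$ in $K_0(\cA_0)$ is zero.
\end{itemize}
In particular, finitely many ghosts never suffice if $\cA_0$ is stably finite.
\end{theorem}

\begin{proof}
Clearly (ii) implies (i). Assume (i), and let $(\xi_j)$ be an orthonormal basis of the finite dimensional space $\cH_g$. By Lemma \ref{l:module}(ii),
\[
P=V^*V=\sum_j(V^*\iota_{\xi_j})(V^*\iota_{\xi_j})^*\in\cA_0 .
\]
So $P_s\in\cA$. Lemma \ref{l:module}(i), applied to each $(1-P_s)\iota_{\xi_j}$, gives $\|e^{-t\Delta}(1-P_s)\|\to0$. Hence $\Delta+P_s$ is invertible.

The element $U=(Q+Q^*)(\Delta+P_s)^{-1/2}$ of $\cA$ is odd and selfadjoint, with $U^2=1-P_s$. Let $\Pi_\pm$ be the even and odd projections of $\cH_g$. Then $U\Pi_+$ is a partial isometry from $\Pi_+-P_s$ to $\Pi_-$. Since $\Pi_+$ and $\Pi_-$ have the same rank, (iii) follows.

Assume (iii). Then $1$ and $P$ have the same class, so $1\oplus1_{m-1}$ is equivalent to $P\oplus1_{m-1}$ in $M_m(\cA_0)$ for some $m\ge1$. The vectors $\Omega$ and $(b_1^*c_j^*-b_j^*c_1^*)\Omega$, $2\le j\le m$, span an $m$-dimensional subspace $\mathcal L\subset\cH_g^0$ on which $J=1$. The equivalence gives an isometry in $\cA_0\otimes B(\mathcal L)$ whose range is the complement of $p\cH\otimes\Omega$. Extend it by the identity on $\cH\otimes\mathcal L^\perp$.

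This gives an isometry $U\in\cA$ of ghost number zero, commuting with $J$, with $UU^*=1-\iota p\iota^*$. Then $Q=U\eta_1U^*$ is a charge with $\Delta=UU^*$, so (D1) holds. For $A\in\cO$ we have $\iota pA\iota^*\in\Ker\delta$, which gives (D2).

Finally, a nonzero projection in a stably finite unital $C^*$-algebra has nonzero class in $K_0$.
\end{proof}

\subsection{A System with no Dirac Charge}

\begin{theorem}\label{t:calkin}
Let $\cA_0=B(\ell^2)$ and $\cC=\{C\}$, where $C$ is positive, compact and injective. Then there is no Dirac charge over any ghost algebra, separable or not.
\end{theorem}

\begin{proof}
Here $\cN=\cD$ is the ideal of compact operators and $\cO=B(\ell^2)$. Suppose $Q$ is a Dirac charge. Put $h=\iota^*\Delta\iota$ and $u_n=\chi_n(h)$ as before, so that $\|Q\iota(1-u_l)\|^2\le1/l$.

For $X\in\Ker\delta$ let $X'=(\iota-V)^*X\iota$. By \eqref{e:psi}, $X'\in\Psi(X)+\cN$. Since $(\iota-V)u_n=2P_p\iota u_n$, we have $u_nX'=2(P_p\iota u_n)^*X\iota$. Fix $n$ and $\varepsilon>0$. By Lemma \ref{l:module}(i) there is a bounded operator $y$ with $\|P_p\iota u_n-Q^*y\|\le\varepsilon$. Using $QX=\gamma(X)Q$, we obtain
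\[
\|u_nX'(1-u_l)\|\le2\|X\|\big(\varepsilon+\|y\|\,l^{-1/2}\big).
\]
So there is a subsequence $(v_n)$ of $(u_n)$ with $\|v_nX'(1-v_{n+1})\|\le2^{-n}\|X\|$ for all $X\in\Ker\delta$. The elements $A$ with
\begin{equation}\label{e:qc}
\|v_nA(1-v_{n+1})\|\to0
\end{equation}
form a closed subspace containing $\cN$ and every $X'$. By (D2), it contains $\cO$.

On $\ell^2$ the operator $h$ is compact, so the $v_n$ have finite rank. They increase to $1$, being an approximate unit of the compact operators. Using eigenvectors of $h$, choose orthonormal sequences $(\psi_k)$, $(\psi_k')$ and indices $n_k\to\infty$ with $v_{n_k}\psi_k=\psi_k$ and $v_{n_k+1}\psi_k'=0$. The partial isometry $\psi_k'\mapsto\psi_k$ violates \eqref{e:qc}.
\end{proof}

\section{$C^*$-BRST for Unbounded $\delta$}\label{s:unb}

By Theorem \ref{t:calkin}, a construction for all systems must allow $Q\notin\cA$. We add two auxiliary bosonic variables and impose the constraints as a boundary condition on the exterior derivative. Selfdual boundary conditions for the de Rham complex are a classical device \cite{Che,BL}. The superderivation will still take its values in $\cA$.

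\subsection{Ghost Space}

Let $\cH_g$ be the space of square integrable complex differential forms on the open unit disc $\mathbb D$. A form of degree $k+1$ has ghost number $k$. With $\star$ the Hodge star, let $J=-i\star$ on functions and $J=i\star$ on forms of degree $1$ and $2$. Then $J\,dz=dz$ and $J\,d\bar z=-d\bar z$. On $1$-forms we have $Jd^*J=d$, where $d^*=-\operatorname{div}$ is the formal adjoint.

Thus $\cH_g=L^2(\mathbb D)\otimes\C^4$, where $\C^4$ is the Fock space of one ghost pair. With $\mathcal K$ denoting the compact operators, we take
\[
\cB=\big(\C1+\mathcal K(L^2(\mathbb D))\big)\otimes\cA_g^1 .
\]
For $n\ge0$, let $x_n$ and $y_n$ be the normalizations of $z^ndz$ and $\bar z^nd\bar z$. Put $\Omega=x_0$.

\begin{lemma}\label{l:disc}
There are charges $q_0,q_1$ on $\cH_g$ with the following properties.
\begin{itemize}
\item[(i)] Both are restrictions of the distributional $d$, and their domains contain all smooth compactly supported forms.
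\item[(ii)] $\Ker q_0=\Ran q_0$ and $\Ker q_1=\Ran q_1\oplus\C\Omega$.
\item[(iii)] There is a compact odd operator $\kappa$ with range in $\Dom q_0$ such that $q_0\kappa+\kappa q_0=1$ on $\Dom q_0$.
\item[(iv)] The complex $W=\Dom q_0\cap\Dom q_1$, with differential $d$, is acyclic.
\end{itemize}
\end{lemma}

\begin{proof}
The space $M=dH_0^1(\mathbb D)$ is closed by the Poincar\'e inequality, and is orthogonal to $JM$. The complement of $M\oplus JM$ in $\cH_g^0$ is the space $\mathfrak h$ of closed and coclosed forms. It has the orthonormal basis $\{x_n,y_n\}$.

Define $I:\cH_g^0\to\cH_g^{-1}$ by $I(JM)=0$, by $I(du)=u$ for $u\in H_0^1$, and by
\[
I(z^ndz)=\frac{z^{n+1}}{n+1},\qquad I(\bar z^nd\bar z)=\frac{\bar z^{n+1}}{n+1}.
\]
This operator is compact, by Rellich's theorem on $M$ and by inspection on $\mathfrak h$. Also $dI=1$ on $M\oplus\mathfrak h$. For $j=0,1$ put
\[
L_j=M\oplus[\,y_n+x_{n+j}\mid n\ge0\,].
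\]
Then $(JL_0)^\perp=L_0$ and $(JL_1)^\perp=L_1\oplus\C\Omega$ in $\cH_g^0$.

Let $d_j$ be the inverse of $I|_{L_j}$. It is a closed injective restriction of $d$, with range $L_j$ and domain containing $H_0^1$. For every $f\in L^2(\mathbb D)$ we have $I^*f\in\Dom d_j^*$ and $d_j^*I^*f=f$.

Define $q_j$ to be $d_j$ on functions, $Jd_j^*J$ on $1$-forms and $0$ on $2$-forms. Then $q_j^\dagger=q_j$, and
\[
\Ran q_j=L_j\oplus\cH_g^1,\qquad\Ker q_j=(JL_j)^\perp\oplus\cH_g^1 .
\]
So $q_j$ is a charge and (ii) holds. Integration against test forms gives (i).

For (iii), let $\kappa$ be the inverse of $q_0:\Dom q_0\cap(\Ker q_0)^\perp\to\Ker q_0$, extended by zero. It equals $I_0+I_0^\dagger$, where $I_0$ is $I$ on $L_0$ and zero on its complement. So $\kappa$ is compact.

For (iv), note that $q_0=q_1=d$ on $W$, so $W$ is a complex. The map $d$ is injective on its functions. A closed $1$-form in $W$ lies in $L_0\cap(L_1\oplus\C\Omega)$. Its coefficients along the $y_n$ are then all equal, hence zero. So it lies in $M=dH_0^1$, and $H_0^1\subset W$. Finally, a $2$-form $\beta$ is the derivative of $JI^*J\beta\in W$.
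\end{proof}

\subsection{Charge and Superderivation}

For a representation $\pi$ of $\cA_0$, define on $\cH_\pi\otimes\cH_g$ the direct sum
\[
Q_\pi=\big((1-p_\pi)\otimes q_0\big)\oplus\big(p_\pi\otimes q_1\big).
\]
This is the exterior derivative on $\cH_\pi$-valued forms, with a boundary condition set by the constraints. We write $Q$ for it in the universal representation. By Lemma \ref{l:disc}(ii), $Q$ is a charge satisfying (D1).

Let $\delta_0=\delta_{q_0}$, with domain $\cB_0\subset\cB$, as in Subsection \ref{ss:charge}. Then $\kappa\in\cB_0$ and $\delta_0(\kappa)=1$. Put $W_0=\Dom q_0$. For subcomplexes $Y,Y'$ of $W_0$, let $\Theta(Y,Y')\subset\cB_0$ be the span of the rank one operators $\theta_{\xi,\zeta}=(\zeta,\cdot)\xi$ with $\xi\in Y$ and $\zeta\in Y'$. For $\xi,\zeta$ of ghost numbers $k,l$ we have
\begin{equation}\label{e:theta}
\delta_0(\theta_{\xi,\zeta})=\theta_{d\xi,\zeta}-(-1)^{k+l}\theta_{\xi,d\zeta}.
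\end{equation}
Define
\[
\cE=\cO\otimes1+\cD\odot\cB_0+\cN^*\odot\Theta(W_0,W)+\cN\odot\Theta(W,W_0)+\cA_0\odot\Theta(W,W),
\]
and let $\delta$ be the restriction of $\mathrm{id}\otimes\delta_0$ to $\cE$.

\begin{lemma}\label{l:domain}
$\cE$ is an algebra invariant under $\gamma$, $\dagger$ and $\delta$. In every representation $\pi$, each $X\in\cE$ preserves $\Dom Q_\pi$, and $\delta(X)=Q_\pi X-\gamma(X)Q_\pi$ there.
\end{lemma}

\begin{proof}
The space $\cE$ is spanned by $\cO\otimes1$, by $\cD\odot\cB_0$, and by the tensors $A\otimes\theta_{\xi,\zeta}$ with $\xi,\zeta\in W_0$ such that
\[
\text{(a)}\quad\xi\in W\ \text{ or }\ pA=0,\qquad\qquad\text{(b)}\quad\zeta\in W\ \text{ or }\ Ap=0 .
\]
Conditions (a) and (b) are preserved under multiplication by any of the spanning elements. Here one uses $B\theta_{\xi,\zeta}=\theta_{B\xi,\zeta}$ and $\theta_{\xi,\zeta}B=\theta_{\xi,B^\dagger\zeta}$ for $B\in\cB_0$. The conditions are preserved by $\gamma$ and $\delta$, and exchanged by $\dagger$. This proves the first statement.

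The second statement is clear for $\cO\otimes1$, since $\pi(\cO)$ commutes with $p_\pi$. It holds for $\cD\odot\cB_0$, since these operators are supported on the summand where $Q_\pi=1\otimes q_0$.

Consider $A\otimes\theta_{\xi,\zeta}$. By (a), its range lies in $\Dom Q_\pi$, and $Q_\pi(A\otimes\theta_{\xi,\zeta})=A\otimes\theta_{d\xi,\zeta}$. By (b), the same applies to $A^*\otimes\theta_{\zeta,\xi}$. Taking Krein adjoints gives $(A\otimes\theta_{\xi,\zeta})Q_\pi\subset A\otimes\theta_{\xi,d\zeta}$. Now use \eqref{e:theta}.
\end{proof}

\subsection{Physical Algebra and Covariance}

The next lemma is known from the work of Brown \cite{Br1,Br2}. We include a direct proof.

\begin{lemma}\label{l:brown}
If $x=x^*$ and $x,x^2\in p\cA_0p$, then $x\in p\cO$.
\end{lemma}

\begin{proof}
Write $x=pAp$ and $x^2=pA'p$ with $A,A'\in\cA_0$ selfadjoint. Let $(u_\lambda)$ be an increasing approximate unit of $\cD$. On the compact set of Dirac states, the functions
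\[
\omega\big(A(P-u_\lambda)A\big)=\omega(A^2-A'-Au_\lambda A)
\]
are continuous and decrease to zero. By Dini's theorem, $\|(P-u_\lambda)Ap\|\to0$.

Telescoping gives $PAp=\sum_kT_kp$, with $T_k\in\cD A\subset\cN^*$ and $\sum\|T_kp\|<\infty$. By \eqref{e:dini}, $\limsup_\lambda\|T_k(1-u_\lambda)\|\le\|T_kp\|$. Replacing $T_k$ by a suitable $T_k(1-u_\lambda)$, we may assume $\sum\|T_k\|<\infty$. Then $T=\sum T_k\in\cN^*$ and $Tp=PAp$. The selfadjoint element $A-T-T^*$ satisfies $(A-T-T^*)p=x$, so it commutes with $p$.
\end{proof}

\begin{theorem}\label{t:univ}
Let $(\cA_0,\cC)$ be any quantum system with constraints. Then $\delta:\cE\to\cE$ has the following properties.
\begin{itemize}
\item[(i)] It is a superderivation satisfying \eqref{e:axioms}. Its domain contains a unital $*$-algebra whose norm closure contains $\cA_0\otimes\mathcal K(\cH_g)$.
\item[(ii)] In every representation $\pi$ it is generated by the Krein selfadjoint charge $Q_\pi$, and
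\[
\Ker Q_\pi=\Ran Q_\pi\oplus(p_\pi\cH_\pi\otimes\Omega).
\]
\item[(iii)] A state $\omega$ of $\cA_0$ extends to a BRST state iff it is a Dirac state. In that case $\omega\otimes\omega_\Omega$ is such an extension.
\item[(iv)] $\Phi$ induces an isomorphism $\Ker\delta/\Ran\delta\cong\cP$ which takes $\dagger$ to $*$. The maximal superderivation $\delta_Q$ has the same physical algebra: $\Phi(\Ker\delta_Q)=p\cO$.
\item[(v)] $\delta$ depends on $\cC$ only through the set of Dirac states. If an automorphism $\sigma$ of $\cA_0$ maps this set onto itself, then $\sigma\otimes\mathrm{id}$ preserves $\cE$ and commutes with $\delta$.
\end{itemize}
\end{theorem}

\begin{proof}
(i): By Lemma \ref{l:domain}, $\delta$ is a restriction of $\delta_Q$. The space $W_c$ of smooth compactly supported forms is dense and $J$-invariant. So $\C1+\cA_0\odot\Theta(W_c,W_c)$ is the required $*$-algebra.

(ii): This follows from Lemmas \ref{l:domain} and \ref{l:disc}(ii), as $q_0$ and $q_1$ have closed range.

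(iii): For $D\in\cD$ we have $D\otimes1=\delta(D\otimes\kappa)$, so a BRST state vanishes on $\cD$. Conversely, let $\omega$ be a Dirac state with GNS vector $\Omega_\omega$. Then $\Omega_\omega\otimes\Omega$ is killed by $Q_{\pi_\omega}$ and its adjoint, so its vector state vanishes on $\Ran\delta$.

(iv): Choose linear complements $N_1,N_2,O$ of $\cD$ in $\cN,\cN^*,\cO$ respectively. Compressing with $p$, and then using $\cN\cap\cN^*=\cD$, shows that the sum $\cD+N_1+N_2+O$ is direct. Let $R$ be a linear complement of this sum in $\cA_0$. As a complex, $\cE$ is the direct sum of $O\otimes1$ and
\[
\cD\odot\cB_0,\qquad N_1\odot\Theta(W,W_0),\qquad N_2\odot\Theta(W_0,W),\qquad(O\oplus R)\odot\Theta(W,W).
\]
The complex $\cB_0$ is acyclic because $\delta_0(\kappa)=1$. Each of $Y=W$ and $Y=W_0$ is acyclic, so it has an odd linear map $s$ with $ds+sd=1$. By \eqref{e:theta}, the map $\theta_{\xi,\zeta}\mapsto\theta_{s\xi,\zeta}$ contracts $\Theta(Y,Y')$. So the four displayed complexes are acyclic. The cohomology is therefore $O\otimes1$, which $\Phi$ maps bijectively onto $p\cO$.

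The set $\Phi(\Ker\delta_Q)$ is a $*$-algebra lying between $p\cO$ and $p\cA_0p$. By Lemma \ref{l:brown} it equals $p\cO$.

(v): The Dirac states determine $\cN$, $\cD$ and $\cO$, hence $\cE$, and $\delta$ acts only on the ghost factor.
\end{proof}

\begin{remark}
By (i), $\delta$ satisfies the axioms of \cite[\S5.5]{Co}, once the auxiliary bosons are counted in the unextended field algebra. There the physical algebra is computed from the restrictions $Q_\omega$ of $Q_{\pi_\omega}$ to $\cE(\Omega_\omega\otimes\Omega)$. Taking all Dirac states $\omega$, this again gives $\cP$. Indeed, the compression to $\Ker\overline{Q_\omega}\cap\Ker Q_\omega^*$ kills $\Ran\delta$, so by (iv) it factors contractively through $\cP$. The direct sum of these compressions is isometric, since that space contains $\pi_\omega(\cO)\Omega_\omega\otimes\Omega$.
\end{remark}

\begin{example}
Let $\cA_0$ be the covariant Resolvent Algebra of the electromagnetic potential, with the Lorentz condition as constraint set \cite[\S5.3]{Co}. The Poincar\'e automorphisms preserve these constraints. Theorem \ref{t:univ} gives a single superderivation which is Poincar\'e covariant and has the Dirac algebra as its cohomology. Each of the two models in \cite{Co} achieves only one of these aims.
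\end{example}

\section{Results and Conclusion}\label{s:conc}

The equivalence problem has three answers, according to the kind of BRST structure allowed.
\begin{itemize}
\item With finitely many ghosts and a charge in the algebra, equivalence is possible iff $p\in\cA_0$ and $p$ vanishes in $K_0(\cA_0)$.
\item With countably many ghosts and a charge in the algebra, it is possible iff the Dirac observables are simultaneously tridiagonal modulo $\cD$. This includes all separable systems, but not all systems.
\item With an unbounded superderivation and two auxiliary bosonic variables, it is always possible, and covariantly so.
\end{itemize}

These results concern the existence of equivalent BRST structures. The charges constructed here are not in general polynomial in the given constraints, and the auxiliary variables are not local fields. Nothing is claimed about the Kugo--Ojima charge of an interacting gauge theory.

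Two questions remain. For arbitrary nonseparable ghost algebras we have only the necessary condition \eqref{e:qc}, and we do not know the exact criterion. We also do not know whether the auxiliary bosons can be omitted from Theorem \ref{t:univ}.

\begin{thebibliography}{99}

\bibitem{Ar} W.~Arveson. Notes on extensions of $C^*$-algebras. \emph{Duke Math. J.}, 44:329--355, 1977.

\bibitem{BM} I.~Batalin and R.~Marnelius. Solving general gauge theories on inner product spaces. arXiv:hep-th/9501004.

\bibitem{BHW} M.~Bordemann, H.-C.~Herbig, and S.~Waldmann. BRST cohomology and phase space reduction in deformation quantization. \emph{Comm. Math. Phys.}, 210:107--144, 2000.

\bibitem{Br1} L.~G.~Brown. Semicontinuity and closed faces of $C^*$-algebras. \emph{Adv. Oper. Theory}, 3:17--41, 2018.

\bibitem{Br2} L.~G.~Brown. Convergence of functions of self-adjoint operators and applications. arXiv:1410.6800.

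\bibitem{BL} J.~Br\"uning and M.~Lesch. Hilbert complexes. \emph{J. Funct. Anal.}, 108:88--132, 1992.

\bibitem{Che} J.~Cheeger. On the spectral geometry of spaces with cone-like singularities. \emph{Proc. Nat. Acad. Sci. U.S.A.}, 76:2103--2106, 1979.

\bibitem{Ch} M.~Chesterman. Ghost constraints and the covariant quantization of the superparticle in ten dimensions. arXiv:hep-th/0212261.

\bibitem{Co} P.~Costello. \emph{The Mathematical Structure of the Quantum BRST Constraint Method}. PhD thesis, University of New South Wales, 2008. arXiv:0905.3570.

\bibitem{DT} B.~Dittrich and T.~Thiemann. Testing the master constraint programme for loop quantum gravity I. General framework. arXiv:gr-qc/0411138.

\bibitem{EKW} C.~Esposito, A.~Kraft, and S.~Waldmann. BRST reduction of quantum algebras with $^*$-involutions. arXiv:1910.06651.

\bibitem{Fu} R.~Fulp. BRST extension of geometric quantization. arXiv:math/0604270.

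\bibitem{Gr} H.~Grundling. Quantum constraints. \emph{Rep. Math. Phys.}, 57:97--120, 2006.

\bibitem{GH} H.~Grundling and C.~A.~Hurst. Algebraic quantization of systems with a gauge degeneracy. \emph{Comm. Math. Phys.}, 98:369--390, 1985.

\bibitem{HT} M.~Henneaux and C.~Teitelboim. \emph{Quantization of Gauge Systems}. Princeton University Press, 1992.

\bibitem{HV} S.~S.~Horuzhy and A.~V.~Voronin. Remarks on mathematical structure of BRST theories. \emph{Comm. Math. Phys.}, 123:677--685, 1989.

\bibitem{Kl} J.~R.~Klauder. Coherent state quantization of constraint systems. \emph{Ann. Physics}, 254:419--453, 1997.

\bibitem{KO} T.~Kugo and I.~Ojima. Local covariant operator formalism of non-abelian gauge theories and quark confinement problem. \emph{Progr. Theoret. Phys. Suppl.}, 66:1--130, 1979.

\bibitem{Pe} G.~K.~Pedersen. \emph{$C^*$-Algebras and their Automorphism Groups}. Academic Press, 1979.

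\bibitem{Se} A.~Sevostyanov. Reduction of quantum systems with arbitrary first class constraints and Hecke algebras. arXiv:math/9805134.

\end{thebibliography}
\end{document}
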